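\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{A note on Property G for knots of finite order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gabai asked whether zero surgery preserves the genus of a null-homotopic knot, and Ni conjectured that it does. We do not settle this question in general. For knots of finite order in rational homology spheres, we prove the conjectured bound for every non-separating surface which meets the dual knot in at most five points, or with at most two changes of sign. We also show that every compressing disk for a capped-off minimal genus Seifert surface meets the dual knot at least four times. No assumption is made on the null-homotopy or on Floer homology.
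\end{abstract}

\maketitle

\section{Introduction}

A basic question about Dehn surgery is how much of the topology of a knot survives in the surgered manifold. Let $K$ be a null-homologous knot of genus $g$ in a rational homology sphere $Y$. Let $Y_0$ be the zero surgery on $K$, and let $K'\subset Y_0$ be the dual knot. Following Ni \cite{NiG}, we say $K$ has \emph{Property G1} if every connected non-separating surface in $Y_0$ has genus at least $g$.

Gabai \cite{G3} proved that knots in $S^3$ have this property. It fails for general knots. Gabai asked whether it holds for null-homotopic knots, and Ni conjectured that it does \cite{NiG}. The companion statement about fibredness goes back to Boileau \cite[Problem 1.80]{Ki}.

The known cases are of three kinds. Some restrict the manifold: Property G1 holds if $Y$ is an L-space (see \cite{NiG}), or if $Y$ is reducible, $Y-K$ is irreducible and $H_1(Y)$ is torsion free \cite{G3}. Some restrict the knot: it holds if $K$ bounds a surface of genus less than $g$, in the Seifert class, in $Y\times[0,1]$ blown up with one sign \cite{NiG}. Finally, for null-homotopic knots the bound is known when the surface is a sphere, by Hom--Lidman \cite{HL} and Ni \cite{NiR}.

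In this paper we treat arbitrary $Y$, arbitrary null-homotopies and surfaces of any genus. We restrict instead the way the surface meets $K'$, so our result falls short of the full conjecture. Our main theorem is the following.

\begin{thm}\label{main}
Let $K$ be a null-homologous knot of genus $g$ in a rational homology sphere $Y$, and suppose $K$ has finite order in $\pi_1(Y)$. Let $\Sigma\subset Y_0$ be a closed, connected, oriented, non-separating surface transverse to $K'$. Suppose that either
\begin{enumerate}
\item $\Sigma$ meets $K'$ in at most five points, or
\item the sign of the intersection points changes at most twice as one goes once around $K'$.
\end{enumerate}
Then $\Sigma$ has genus at least $g$.
\end{thm}

For a Seifert surface $F$, let $\widehat F\subset Y_0$ be the surface obtained by capping off $\partial F$. Property G1 implies that $\widehat F$ is incompressible when $F$ has minimal genus. In this direction we have:

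\begin{thm}\label{disks}
Let $K$ be as in Theorem \ref{main}, and let $F$ be a Seifert surface of genus $g$. Then every compressing disk for $\widehat F$ which is transverse to $K'$ meets $K'$ in at least four points.
\end{thm}

\begin{rem}
The hypothesis on the order of $K$ is needed. Mazur's knot \cite{Ma} in $S^1\times S^2$ meets a non-separating sphere in three points, and its dual in the boundary of the Mazur manifold is nontrivial.
\end{rem}

The proof is an Euler characteristic count on a singular disk bounded by a power of $K$. Counts of this kind are standard in the theories of sutured manifolds \cite{Sch} and essential branched surfaces \cite{GO}, and Lackenby \cite{La} applied them to null-homotopies. Tubing a surface along a boundary torus is used in the same spirit in \cite{CGLS}. Knots in $S^1\times S^2$ which meet a sphere in three points were studied by Laudenbach \cite{Lau}. The main difficulty here is the case of five points. There the count fails when two arcs of $K'-\Sigma$ are parallel, and we have to replace $\Sigma$ by a branched surface.

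The paper is arranged as follows. Section \ref{sec:pre} contains preliminaries. In Section \ref{sec:crit} we give a criterion for $K$ to have infinite order. In Section \ref{sec:disk} we apply it to punctured compressing disks. Section \ref{sec:proof} contains the proofs of the two theorems.

\section{Preliminaries}\label{sec:pre}

\subsection{Surfaces in the knot exterior}

Let $X$ be the exterior of $K$. A \emph{longitude} is a curve on $\partial X$ with the Seifert slope. There is nothing to prove when $g=0$, so we assume $g\ge1$. A compressing disk for $\partial X$ would be bounded by a longitude, hence $\partial X$ is $\pi_1$--injective.

Let $S\subset X$ be a properly embedded oriented surface whose boundary consists of longitudes. Each boundary curve has a sign, and the \emph{degree} of $S$ is the sum of these signs. The degree determines the class of $S$ in $H_2(X,\partial X)\cong\mathbb Z$. So a connected $S$ has degree $0$ if it separates $X$, and degree $\pm1$ if it does not. In the second case we call $S$ \emph{spanning}.

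A spanning surface is \emph{small} if its genus is less than $g$. A small surface has an odd number of boundary curves, and this number is at least $3$. The surfaces $\Sigma$ in Theorem \ref{main} are exactly the capped-off spanning surfaces.

\begin{lem}\label{compress}
Let $T$ be a spanning surface of genus at most $g$, and let $E$ be a compressing disk for $T$. Then one of the following holds.
\begin{enumerate}
\item[(a)] There is a small surface whose boundary is a subset of $\partial T$, with the same signs.
\item[(b)] $T$ has genus $g$, and $\partial E$ cuts off a planar surface $\Pi\subset T$ of degree $0$ which contains at least two curves of $\partial T$.
\end{enumerate}
\end{lem}

\begin{proof}
Compress $T$ along $E$. If $\partial E$ is non-separating, the result is small. If $\partial E$ separates $T$ into two pieces of positive genus, then both have genus less than $g$ and one has nonzero degree. So (a) holds in these cases.

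Otherwise $\partial E$ cuts off a planar surface $\Pi$. It meets $\partial T$, since $\partial E$ is essential. If $\Pi$ has nonzero degree, then $\Pi\cup E$ is small. If $\Pi$ has degree $0$, then the other piece is spanning and has the same genus as $T$. This gives (a) or (b).
\end{proof}

\subsection{A fact about compression bodies}

For an essential simple closed curve $\rho$ on an oriented surface $G$, let $G[\rho]$ be obtained from $G\times[0,1]$ by attaching a 2--handle along $\rho\times\{1\}$. We will use the following well-known fact; see for example \cite{BV}.

\begin{lem}\label{body}
Let $G$ be closed, of genus at least $2$. Let $\delta\subset G$ be an essential simple closed curve which is null-homotopic in $G[\rho]$. Then either $\delta$ is isotopic to $\rho$, or $\rho$ is non-separating and $\delta$ bounds a one-holed torus which contains a curve isotopic to $\rho$.
\end{lem}

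\section{A criterion for infinite order}\label{sec:crit}

Let $S$ be a spanning surface. Let $P$ be either empty, or a connected oriented surface properly embedded in $X$ cut along $S$. In the second case we require that $\partial P$ consist of at least one longitude together with a non-separating curve $c$ on one side of $S$. Let $W$ be $X$ cut along $S\cup P$.

The longitudes in $\partial S\cup\partial P$ cut $\partial X$ into annuli. Let $m$ be their number. The rest of $\partial W$ is the union of $\partial_+W$, where the coorientation of $S\cup P$ points out of $W$, and $\partial_-W$, where it points in.

If $P$ is nonempty, $W$ has two corners along $c$. At one of them, which we call the \emph{cusp}, $\partial_+W$ meets $\partial_-W$. At the other, two pieces of the same type meet, and we regard them as glued together.

An annulus is \emph{positive} if both of its ends lie on $\partial_+W$, \emph{negative} if both lie on $\partial_-W$, and \emph{neutral} otherwise. The non-neutral annuli are those at which the sign of the longitudes changes, and they are alternately positive and negative. For a positive or negative annulus $A$, put
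$$R(A)=\partial_+W\cup A\qquad\text{or}\qquad R(A)=\partial_-W\cup A,$$
respectively. We say $A$ is \emph{good} if each component of $R(A)$ is $\pi_1$--injective in $W$. By the loop theorem, if $A$ is not good then $R(A)$ has a compressing disk in $W$.

\begin{prop}\label{crit}
Suppose that $P$ is empty, or that there are exactly two non-neutral annuli. If there are a good positive annulus $A_+$ and a good negative annulus $A_-$, then $K$ has infinite order in $\pi_1(Y)$.
\end{prop}

\begin{proof}
Suppose $K^k$ is null-homotopic for some $k\ge1$. Then there is a map $f\colon Q\to X$, where $Q$ is a disk with $n$ holes, with the following properties. The outer boundary maps to the $k$-th power of a longitude disjoint from $S\cup P$. Each inner boundary circle maps homeomorphically to a meridian which crosses each of the $m$ annuli once.

Make $f$ transverse to $S$, $P$ and $c$. Then $\Gamma=f^{-1}(S\cup P)$ consists of circles and a graph. The graph has $m$ endpoints on each inner circle, and $t=|f^{-1}(c)|$ trivalent vertices. Let $s$ be the total number of circle components of $f^{-1}(S)$ and $f^{-1}(P)$. Choose $f$ so that $(n,t,s)$ is lexicographically minimal. We have $n>0$, since $\partial X$ is $\pi_1$--injective. Minimality has three consequences.

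(i) \emph{No arc of $f^{-1}(S)$ or $f^{-1}(P)$ joining two inner circles is homotopic, rel endpoints and within $S$ or $P$, into a longitude.} Such an arc would have both ends on the same longitude, hence on different inner circles. The arc is cooriented, so these circles map to oppositely oriented meridians. The boundary of a neighborhood of the two circles and the arc then maps to a null-homotopic loop in $X$. Filling it in reduces $n$ by $2$.

(ii) \emph{No edge of $\Gamma$ joining two trivalent vertices is homotopic into $c$, rel endpoints and within $P$ or within $S$ cut along $c$.} If the edge maps to $S$, we can push it across $c$ inside $S$. If it maps to $P$, we can move it close to $c$ inside $P$ and then push it through $S$. Either move keeps $n$ and reduces $t$ by $2$.

(iii) \emph{No circle of $f^{-1}(S)$ or $f^{-1}(P)$ is null-homotopic in $S$ or $P$ and bounds a disk with interior disjoint from $\Gamma$.} Otherwise we map the disk into that surface and push it off to the other side. If the circle contains trivalent vertices, this reduces $t$. If not, the null-homotopy can be chosen disjoint from $c$, and the move reduces $s$.

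Cut $Q$ along $\Gamma$, and call the components \emph{faces}. Each face maps to $W$. The face containing the outer boundary is not a disk, since $n>0$. By a \emph{corner} of a face we mean a passage of its boundary across the cusp, or across an annulus other than $A_\pm$. The total number of corners is $(m-2)n+t$.

\medskip\noindent
\emph{Claim. Every disk face has at least two corners.}

Suppose a disk face has no corner. Its boundary is a loop in $R=R(A_+)$ or $R=R(A_-)$. This loop is null-homotopic in $W$, hence in $R$. The surface $R$ is made of $A_\pm$ and copies of $P$ and of $S$ (possibly cut along $c$), glued along essential circles. If the loop misses these circles, it is null-homotopic in one piece, contradicting (iii). Otherwise, by the normal form theorem for graphs of groups, some subarc between consecutive crossings is homotopic within its piece into a gluing circle. The subarcs in $A_\pm$ join the two ends of the annulus. So this subarc lies in a copy of $S$ or $P$, contradicting (i) or (ii).

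Suppose a disk face has exactly one corner. Crossing the cusp or a neutral annulus takes us from $R(A_+)$ to $R(A_-)$ or back. So the corner lies on a non-neutral annulus $A\ne A_\pm$, and $P$ is empty. Say $A$ is positive. The rest of the boundary of the face is a path $\tau$ in $R(A_+)$ joining the two ends of $A$. The face shows that $\tau$ is homotopic in $W$ to an arc crossing $A$. Hence the two ends of $A$ are conjugate by $\tau$ in $\pi_1(W)$, and therefore in $\pi_1(R(A_+))$. But $R(A_+)$ has positive genus, so no two of its boundary curves are freely homotopic. This proves the claim.
\medskip

The graph has $(mn+3t)/2$ edges and $t$ interior vertices. Using the claim,
$$1-n=\chi(Q)=\sum_{\text{faces }D}\chi(D)-\frac{mn+t}2\le\frac{(m-2)n+t}2-\frac{mn+t}2=-n,$$
which is absurd.
\end{proof}

The next lemma helps us to understand annuli which are not good.

\begin{lem}\label{sep}
Let $E\subset W$ be a compressing disk for $R(A)$. Suppose $\partial E$ cuts off a subsurface $\Pi\subset R(A)$ whose other boundary curves are longitudes, and that $\Pi$ has degree $0$. Then $\partial E$ is separating in $\partial W$.
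\end{lem}

\begin{proof}
Otherwise some closed curve in $\partial W$ meets $\partial E$ exactly once. Push this curve into the interior of $W$. It then meets $\Pi\cup E$ exactly once. So $\Pi\cup E$ is non-separating in $X$, and has nonzero degree.
\end{proof}

\section{Punctured compressing disks}\label{sec:disk}

Let $F$ be a Seifert surface of genus $g$. It is incompressible in $X$. A \emph{$j$--punctured disk} for $F$ is a connected planar surface $P$, properly embedded in $X$ cut along $F$, whose boundary consists of $j$ longitudes and a curve $c\subset F$ which is essential in $\widehat F$.

\begin{prop}\label{punct}
Suppose $K$ has finite order in $\pi_1(Y)$, and $F$ has a $j$--punctured disk with $j\le3$. Then there is a small surface with at most $2j-1$ boundary curves.
\end{prop}

\begin{proof}
We use induction on $j$. The case $j=0$ does not occur, since $F$ is incompressible.

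Suppose $c$ separates $F$ into $F_1$ and $F_2$. Both $F_1\cup P$ and $F_2\cup P$ have genus less than $g$. One has $j$ boundary curves and the other has $j+1$. The one with an odd number is small, and this number is at most $2j-1$.

From now on $c$ is non-separating. Since $1\le j\le3$, we can orient $P$ so that it has a longitude of sign opposite to $\partial F$, and all such longitudes are consecutive. Indeed, if $\partial F$ has sign $+$, we can choose the sequence of signs of $P$ from
$$(-),\quad(-,-),\quad(+,-),\quad(-,-,-),\quad(+,+,-),\quad(+,-,+),\quad(+,-,-).$$
Apply Section \ref{sec:crit} with $S=F$. There are exactly two non-neutral annuli $A_\pm$. Reversing the orientations of both $F$ and $P$ if necessary, we may assume that $c$ lies on the copy of $F$ in $\partial_+W$. Then $\partial_+W$ is connected, and $\partial_-W$ is the disjoint union of a copy of $F$ and a copy of $P$.

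By Proposition \ref{crit}, one of $A_\pm$ is not good. Call it $A$, put $R=R(A)$, and let $E\subset W$ be a compressing disk for $R$.

\medskip\noindent
\emph{Case 1: $R$ is disconnected.} Then $A=A_-$, and both ends of $A$ lie on $P$. Since $F$ is incompressible, $\partial E$ lies in $P\cup A$. This surface has genus one, and its boundary consists of $c$ and $j-2\le1$ longitudes.

If $\partial E$ is non-separating in $P\cup A$, or cuts off a planar surface containing $c$, then compression gives a punctured disk with fewer punctures. We are then done by induction. Otherwise $\partial E$ is parallel to a longitude, which is impossible.

\medskip\noindent
\emph{Case 2: $R$ is connected.} The boundary of $R$ consists of the cusp and $j-1$ longitudes. Push $R$ slightly into $W$, keeping the cusp fixed, and let $T$ be the union of $R$ and $P$ along $c$. Then $T$ is a connected orientable surface with $2j-1$ boundary curves, so it is spanning. Since
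$$\chi(T)=\chi(F)+2\chi(P)=2-2g-(2j-1),$$
it has genus $g$. The disk $E$ compresses $T$, so we can apply Lemma \ref{compress}. In case (a) we are done. Suppose (b) holds. Since $\partial E$ is disjoint from $P$, either $P\subset\Pi$ or $P\cap\Pi=\emptyset$.

If $P\subset\Pi$, then $(\Pi-P)\cup E$ is a punctured disk for $F$ with boundary curve $c$ and at most $j-1$ punctures. We are done by induction.

If $P\cap\Pi=\emptyset$, then $\Pi\subset R$ and the cusp lies in $R-\Pi$. Let $A^*$ be the other non-neutral annulus. At least two longitudes lie in $\partial\Pi$, and each is joined to $R(A^*)$ by a neutral annulus. Either $R(A^*)$ is connected, or it consists of a component containing the cusp and a copy of $F$, which has only one boundary curve. In both cases $\Pi$ is joined to the cusp in $\partial W-\partial E$. So $\partial E$ is non-separating in $\partial W$, contradicting Lemma \ref{sep}.
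\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose the theorem fails. Then there is a small surface $S$ which has at most five boundary curves or at most two changes of sign. Choose such an $S$ with the least number of boundary curves, and let $h<g$ be its genus. Apply Section \ref{sec:crit} with $P$ empty. Write $S_\pm=\partial_\pm W$ for the two copies of $S$.

\medskip\noindent
\emph{Step 1: annuli which are not good.} Let $A$ be a positive annulus which is not good, and let $E$ be a compressing disk for $R(A)$. Pushing $R(A)$ into $W$ gives a spanning surface of genus $h+1\le g$, with two fewer boundary curves than $S$.

Deleting boundary curves does not increase the number of changes of sign. So case (a) of Lemma \ref{compress} would contradict the choice of $S$. Hence $g=h+1$, and $\partial E$ cuts off a planar surface $\Pi\subset R(A)$ of degree $0$.

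By Lemma \ref{sep}, $\partial E$ separates $\partial W$. The connected surface $S_-$ lies on one side of it. The other side contains no neutral annulus. So it is the union of a piece of $R(A)$ and positive annuli which join the longitudes of that piece in pairs. This piece has degree $0$, hence it is $\Pi$. We have shown:
\begin{equation}\label{star}
\text{the longitudes of $\Pi$ are paired by positive annuli other than $A$.}
\end{equation}
The analogous statement holds for negative annuli.

If $S$ has two changes of sign, there is only one annulus of each non-neutral type. By \eqref{star} both are good, and Proposition \ref{crit} gives a contradiction.

So $S$ has five boundary curves and four changes of sign. There are two positive annuli and two negative annuli. By Proposition \ref{crit} and symmetry, we may assume that neither of the positive annuli $A,A'$ is good. Let $E,E'$ be compressing disks for $R(A),R(A')$, and let $a,a'$ be the cores of $A,A'$. Put
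$$G=S_+\cup A\cup A'\subset\partial W.$$
This surface has genus $h+2$ and one boundary curve. The curves $a,a'$ are disjoint and homologically independent in $G$. By \eqref{star}, $\partial E$ bounds a one-holed torus $\Theta'\subset G$ containing $a'$. Likewise $\partial E'$ bounds a one-holed torus $\Theta\subset G$ containing $a$.

\medskip\noindent
\emph{Step 2: the tori $\Theta$ and $\Theta'$ share a curve.} Let $C$ be a regular neighborhood of $G\cup E$ in $W$. Its frontier consists of a torus and a Seifert surface $F$ of genus $h+1=g$. In particular $F$ is incompressible.

If the torus is incompressible in $W-\operatorname{int}C$, put $\rho=\partial E$. Otherwise enlarge $C$ by a compressing disk for the torus, attached along a non-separating curve $\rho\subset\Theta'$. In both cases the frontier of $C$ is $\pi_1$--injective on both sides. Hence $\pi_1(C)=\pi_1(G[\rho])$ injects into $\pi_1(W)$, and $\partial E'$ is null-homotopic in $G[\rho]$.

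Cap off $\partial G$ with a one-holed torus and apply Lemma \ref{body}. If $\rho=\partial E$, then $\Theta$ is isotopic to $\Theta'$. This is impossible, because a one-holed torus does not contain two disjoint, homologically independent curves. So $\rho$ is a non-separating curve in $\Theta'$, and it is also isotopic into $\Theta$.

\medskip\noindent
\emph{Step 3: a twice punctured disk.} The curve $\rho$ bounds a disk in $W$, while $a$ and $a'$ are essential in $X$. So $\rho$ is isotopic to neither of them, and the geometric intersection numbers $i(\rho,a)$ and $i(\rho,a')$ are positive.

Put all curves in minimal position. Then $a$ meets $\Theta'$ in some number $k$ of essential arcs. These arcs are disjoint from $a'$, so each of them meets $\rho$ in $i(\rho,a')$ points. Thus
$$i(\rho,a)=k\cdot i(\rho,a').$$
Exchanging the roles of the two tori gives $i(\rho,a')=k'\cdot i(\rho,a)$ for some integer $k'$. Hence $k=1$.

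The arc $a\cap\Theta'$ cuts $\Theta'$ into an annulus with core $a'$. Replace this arc of $a$ by an arc of $\partial\Theta'$ with the same endpoints. We get a simple closed curve $c$ which can be pushed off $\Theta'$, and which cobounds a pair of pants in $G$ with $a$ and $a'$. Since $[c]=\pm[a]\pm[a']\ne0$ in $H_1(G)$, the copy of $c$ on $F$ is non-separating.

Push the pair of pants into $C$, keeping $a$ and $a'$ on $\partial X$ and moving $c$ onto $F$. The result is a $2$--punctured disk for $F$. By Proposition \ref{punct}, there is a small surface with at most three boundary curves. This contradicts the choice of $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{disks}]
A compressing disk for $\widehat F$ which meets $K'$ in $j\le3$ points gives a $j$--punctured disk for $F$. By Proposition \ref{punct}, there is a small surface with at most five boundary curves. This contradicts Theorem \ref{main}.
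\end{proof}

\begin{rem}
The proof of Proposition \ref{punct} uses the fact that, for a suitable orientation of $P$, the longitudes of $F\cup P$ have exactly two changes of sign. This fails for a disk with four punctures of alternating sign. We do not know how to treat that case, or surfaces meeting $K'$ in seven points.
\end{rem}

\end{document}
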